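\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Uniform convexity of $N^{1,p}$ by a change of metric]{Uniform convexity of $N^{1,p}$ Sobolev spaces by a bi-Lipschitz change of the metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

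\begin{abstract}
We prove that every complete doubling metric space has a bi-Lipschitz equivalent metric in which the standard norm of the Sobolev space $N^{1,p}$ is uniformly convex, simultaneously for all measures and all $p\in(1,\infty)$. In fact, minimal weak upper gradients satisfy the parallelogram inequality with any prescribed loss $\eps>0$. For a fixed measure, doubling can be replaced by finite dimensionality, and in dimension $n$ the distortion of the metric is at most $C(n)\eps^{1-n}$. Finally, we show that this exponent is optimal, even under a $1$-Poincar\'e inequality, and that uniform smoothness cannot be obtained in the same way.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The Sobolev spaces $N^{1,p}$ are built on the upper gradients of Heinonen and Koskela \cite{HK}, and they go back to Cheeger \cite{Ch} and Shanmugalingam \cite{Sha}. In this paper $(X,d)$ is always a complete separable metric space, and a \emph{measure} on $X$ is a nonzero Borel regular measure that is finite on bounded sets. For $p\in[1,\infty)$, the space $N^{1,p}(X,d,\mu)$ carries the norm
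\begin{equation}
\label{norm}
\|u\|_{N^{1,p}}:=\big(\|u\|_{L^p(\mu)}^p+\|g_u\|_{L^p(\mu)}^p\big)^{1/p},
\end{equation}
where $g_u$ is the minimal $p$-weak upper gradient of $u$. The definitions are collected in Section~\ref{prelims}.

The norm \eqref{norm} fails to be uniformly convex already on the plane with the $\ell^\infty$ metric. Cheeger \cite{Ch} showed that it is \emph{equivalent} to a uniformly convex norm if $p>1$, $\mu$ is doubling, and a $p$-Poincar\'e inequality holds. Ambrosio, Colombo, and Di Marino \cite{ACD} reached the same conclusion for every measure on a complete doubling metric space. Under Cheeger's hypotheses, simpler proofs were found by Durand-Cartagena and Shanmugalingam \cite{DS}, and by Alvarado, Haj\l{}asz, and Mal\'y \cite[Theorem~1.1]{AHM}, whose norm is given by an explicit formula. Eriksson-Bique and Soultanis \cite{ES} proved reflexivity for all spaces of finite Hausdorff dimension. Some hypothesis is needed, by an example in \cite[Section~12.5]{Hei}.

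The uniformly convex norms in these works are auxiliary objects, made from difference quotients or from measurable fields of inner products. On the $\ell^\infty$ plane there is a better remedy, which is to pass to the Euclidean metric. In general, any metric $\varrho$ satisfying
\begin{equation}
\label{bilip}
d\le\varrho\le Ld
\end{equation}
produces the same Sobolev space with an equivalent norm. Magnabosco and Rigoni \cite{MR} found an equivalent metric for which $N^{1,2}$ is even a Hilbert space, when $X$ is a locally Minkowski length space with a doubling measure and a Poincar\'e inequality. They used the intrinsic distance of a quadratic energy. Without such regularity, an energy cannot be recovered from its intrinsic distance, as was shown by Sturm \cite{St}.

Our aim is to show that, in the settings of \cite{ACD} and \cite{ES}, a uniformly convex renorming can always be realized by a change of the metric. Thus the norm \eqref{norm} itself becomes uniformly convex. We obtain this from the pointwise inequality
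\begin{equation}
\label{para}
g_{u+v}^2+(1-\eps)\,g_{u-v}^2\le 2g_u^2+2g_v^2
\quad\text{$\mu$-a.e., for all $u,v\in N^{1,p}(X,\varrho,\mu)$,}
\end{equation}
in which the gradients are computed with respect to $\varrho$. For $\eps=0$, inequality \eqref{para} is equivalent to the parallelogram law.

Let us describe the idea. We perturb the distance functions of $X$ infinitely many times, at rapidly decreasing scales. At each stage their differentials are written, up to a remainder, as combinations of $M$ differential forms, and $M$ never changes. Because $X$ is finite dimensional, a small perturbation makes one of these forms redundant, and its place is used to absorb a remainder. Each exchange acts on the coefficients by a triangular matrix. These matrices need not be Euclidean contractions, but they are contractions for a weighted Euclidean norm \emph{with a small $\ell^1$ term added}. Hence nothing is lost in infinitely many steps, and the limit functions define $\varrho$.

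Our main result is the following.

\begin{theorem}
\label{main}
Let $(X,d)$ be a complete doubling metric space and let $\eps\in(0,1)$. Then there is a metric $\varrho$ satisfying \eqref{bilip}, with $L$ depending only on $\eps$ and the doubling constant, such that \eqref{para} holds for every measure $\mu$ and every $p\in[1,\infty)$. In particular, the norm \eqref{norm} of $N^{1,p}(X,\varrho,\mu)$ is uniformly convex for every $\mu$ and every $p\in(1,\infty)$.
\end{theorem}

The modulus of convexity has power type $\max\{p,2\}$, like that of $L^p$; see Lemma~\ref{ucl}.

If the metric may depend on the measure, then the doubling condition can be dropped. What matters is the \emph{tangential dimension} of $(X,d,\mu)$, defined in Section~\ref{tdim}. It is at most $n$ if $\mathcal H^{n+1}(X)=0$, and also if the space has a Cheeger differentiable structure of dimension at most $n$.

\begin{theorem}
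\label{main2}
Suppose that $(X,d,\mu)$ has tangential dimension at most $n$, where $n\ge1$, and let $\eps\in(0,1)$. Then there is a metric $\varrho$ with
$$
d\le\varrho\le C(n)\,\eps^{1-n}\,d
$$
such that \eqref{para} holds for every $p\in[1,\infty)$. In particular, the norm \eqref{norm} of $N^{1,p}(X,\varrho,\mu)$ is uniformly convex for every $p\in(1,\infty)$.
\end{theorem}

The exponent $1-n$ cannot be improved. Moreover, although every uniformly convex Banach space has an equivalent uniformly smooth norm \cite{En}, the dual version of these theorems is false.

\begin{theorem}
\label{main3}
For every $n\ge2$ there is a compact Ahlfors $n$-regular space $(X,d,\mu)$, supporting a $1$-Poincar\'e inequality, such that every metric $\varrho$ satisfying \eqref{bilip} has the following properties.
\begin{enumerate}
\item[(a)] If \eqref{para} holds for some $\eps\in(0,1)$ and $p\in[1,\infty)$, then $L\ge(4\eps)^{1-n}$.
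\item[(b)] The norm \eqref{norm} of $N^{1,p}(X,\varrho,\mu)$ is not uniformly smooth for any $p\in(1,\infty)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Completeness is not assumed in \cite{AHM}. Under the hypotheses made there, however, $N^{1,p}(X)$ is isomorphic to the Sobolev space of the completion of $X$ (see \cite{BB2}), to which Theorem~\ref{main} applies. We leave open whether the optimal distortion of Theorem~\ref{main2} can be attained for all measures at once when $\mathcal H^{n+1}(X)=0$, and whether uniform convexity alone can be achieved with $L$ close to $1$.
\end{remark}

Section~\ref{prelims} contains definitions and known facts. Theorem~\ref{main} is proved in Section~\ref{uc}, Theorem~\ref{main2} in Section~\ref{findim}, and Theorem~\ref{main3} in Section~\ref{opt}.

\section{Preliminaries}
\label{prelims}

\subsection{Notational conventions}
Balls are open. A metric space is \emph{doubling} if every ball can be covered by a fixed number of balls of half the radius. We put $t_+:=\max\{t,0\}$, and $u_E$ is the average of $u$ over $E$. The standard basis vectors are $e_i$, and $|\cdot|_1$, $|\cdot|_2$, $|\cdot|_\infty$ are the usual norms of sequences. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on the dimension $n$, and $A\approx B$ if $A\lesssim B\lesssim A$. The Lipschitz constant of a map $f$ is $\Lip f$, and
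$$
\lip_a f(x):=\lim_{r\to0}\Lip\big(f|_{B(x,r)}\big).
$$

\subsection{Sobolev spaces in metric-measure spaces}
We refer to \cite{BB,HKST} for this material. A Borel function $g\ge0$ is an \emph{upper gradient} of $u$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ for every nonconstant rectifiable curve $\gamma$, where $x,y$ are the endpoints of $\gamma$. It is a \emph{$p$-weak upper gradient} if this holds outside a family of curves of zero $p$-modulus. The space $N^{1,p}$ consists of those $u\in L^p$ that have an upper gradient in $L^p$. Each of them has an a.e.\ smallest $p$-weak upper gradient $g_u\in L^p$. The curves that leave the support of $\mu$ have zero modulus, so nothing changes if $X$ is replaced by that support. The space supports a \emph{$1$-Poincar\'e inequality} if there are $C,\lambda\ge1$ such that
$$
\int_{B(x,r)}|u-u_{B(x,r)}|\,d\mu\le Cr\int_{B(x,\lambda r)}g\,d\mu
$$
for all balls, all locally integrable $u$, and all upper gradients $g$ of $u$.

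The first lemma follows from the lemmas of Mazur and Fuglede and from the locality of $g_u$; see \cite[Section~7.3]{HKST} and \cite[Lemma~2.23]{BB}.

\begin{lemma}
\label{lsc}
Let $p\in[1,\infty)$, $u\in N^{1,p}$, and let $B$ be a ball. If $f_k\to u$ in $L^p(B)$, and upper gradients $g_k$ of $f_k$ converge to $g$ weakly in $L^p(B)$, then $g_u\le g$ a.e.\ in $B$.
\end{lemma}

The second is due to Ambrosio, Gigli, and Savar\'e \cite{AGS} for $p>1$, and to Eriksson-Bique \cite[Theorem~1.1]{EB} for all $p$.

\begin{lemma}[Density in energy]
\label{dens}
Let $\mu$ have full support, $p\in[1,\infty)$, and $u\in N^{1,p}$. Then there are Lipschitz functions $f_k$ with bounded support such that $f_k\to u$ and $\lip_af_k\to g_u$ in $L^p$.
\end{lemma}

\subsection{Uniformly convex spaces}
A norm is \emph{uniformly convex} if for every $\tau>0$ there is $\delta>0$ such that $\|u\|,\|v\|\le1$ and $\|u-v\|\ge\tau$ imply $\|u+v\|\le2-\delta$. It is \emph{uniformly smooth} if $\|u+v\|+\|u-v\|\le2+o(\|v\|)$ as $v\to0$, uniformly for $\|u\|=1$.

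\begin{lemma}
\label{ucl}
Let $p\in(1,\infty)$ and suppose that \eqref{para} holds. If $\|u\|_{N^{1,p}},\|v\|_{N^{1,p}}\le1$, then
$$
\Big\|\frac{u+v}2\Big\|_{N^{1,p}}^p+c\,\Big\|\frac{u-v}2\Big\|_{N^{1,p}}^{\max\{p,2\}}\le1,
$$
where $c=(1-\eps)^{p/2}$ for $p\ge2$ and $c=(1-\eps)p(p-1)/2$ for $p<2$.
\end{lemma}

\begin{proof}
On the disjoint union of two copies of $X$, let $G_u$ equal $|u|$ on the first copy and $g_u$ on the second, so that $\|u\|_{N^{1,p}}=\|G_u\|_{L^p}$. Put $a=G_u$, $b=G_v$, $m=G_{(u+v)/2}$, $h=G_{(u-v)/2}$, $s=(a+b)/2$, and $t=(a-b)/2$. Almost everywhere we have $m,h\le s$ and
$$
m^2+(1-\eps)h^2\le\tfrac12(a^2+b^2)=s^2+t^2.
$$
If $p\ge2$, this gives $m^p+ch^p\le\frac12(a^p+b^p)$, and we integrate. Let $p<2$. Where $s>0$, the binomial series and the concavity of $r\mapsto r^{p/2}$ give
$$
\tfrac12(a^p+b^p)-s^p\ge\tfrac{p(p-1)}2s^{p-2}t^2,
\qquad
s^p-m^p\ge\tfrac p2s^{p-2}(s^2-m^2)\ge0.
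$$
Thus $\frac12(a^p+b^p)-m^p\ge cs^{p-2}h^2$. We integrate, and note that $\|h\|_{L^p}^2\le\int_{\{s>0\}}s^{p-2}h^2$ by H\"older's inequality, because $\|s\|_{L^p}\le1$.
\end{proof}

\subsection{Tangential dimension}
\label{tdim}
A Lipschitz function $f$ is \emph{$\eta$-flat} on a set $E\subseteq X$ if $|(f\circ\gamma)'|\le\eta$ a.e., for every $1$-Lipschitz map $\gamma$ from a compact subset of $\R$ into $E$. We say that $(X,d,\mu)$ has \emph{tangential dimension at most $n$} if the following holds. For every Lipschitz map $F\colon X\to\R^{n+1}$ and every $\eta>0$, almost all of $X$ is covered by countably many Borel sets, on each of which $v\cdot F$ is $\eta$-flat for some unit vector $v$. Conditions of this kind come from the theory of Alberti representations and weak tangent fields; see \cite{Bate,Sch}.

\begin{lemma}
\label{dim}
The tangential dimension is at most $n$ in each of the following cases:
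\begin{enumerate}
\item[(a)] $\mu$ is concentrated on a set of $\mathcal H^{n+1}$-measure zero;
\item[(b)] the space has a Cheeger differentiable structure with charts of dimension at most $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $\mu$ is finite. The measure $F_\#\mu$ is singular. By results of Alberti and Marchese \cite[Theorem~1.1, Lemma~7.5]{AM} and of De Philippis and Rindler \cite[Theorem~1.14]{DPR}, singular measures have the following property (see also \cite{ABM}). Given $\alpha<\pi/2$, the measure is concentrated on a finite union of Borel sets $E$, each with a unit vector $v$, such that $E$ meets in zero length every Lipschitz curve whose derivative makes an angle at most $\alpha$ with $v$. A Lipschitz map $\varphi$ from a compact subset of $\R$ into $E$ agrees with $C^1$ curves off sets of small measure, so $|v\cdot\varphi'|\le\cos\alpha\,|\varphi'|_2$ a.e. Hence $v\cdot F$ is $(\cos\alpha\Lip F)$-flat on $F^{-1}(E)$.

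(b) For a.e.\ $x$, the differential of $F$ at $x$ is not onto, so some unit vector $v(x)$ satisfies $v(x)\cdot(F(y)-F(x))=o(d(x,y))$. Let $v$ run through a fine finite net in the sphere, and take the sets where the pointwise Lipschitz constant of $v\cdot F$ is at most $\eta$.
\end{proof}

\section{The main result}
\label{uc}

Here we construct the metric $\varrho$. The doubling condition enters only through Lemma~\ref{redd}, so the rest of the section will also serve for Theorem~\ref{main2}. Balls and Lipschitz constants refer to $d$, except in Lemma~\ref{transfer}.

\subsection{Notation}
Let $Z$ be the space of Lipschitz functions on $X$ modulo constants, normed by the Lipschitz constant, and let $[f]$ be the class of $f$. A \emph{form} is a bounded Lipschitz map $\omega\colon X\to Z$. We write $|\omega|$ for the function $x\mapsto\|\omega(x)\|_Z$, and we put $\omega(x;y):=f(y)-f(x)$, where $[f]=\omega(x)$. A \emph{jet} is a Lipschitz function $u$ together with a chosen form $Du$ such that, for some constant $C$,
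\begin{equation}
\label{jet}
|u(y)-u(x)-Du(x;y)|\le C\,d(x,y)^2\quad\text{for all }x,y\in X.
\end{equation}
Jets form a vector space. Unless another choice is specified, a Lipschitz function $f$ is regarded as a jet with the constant form $Df\equiv[f]$. A product of bounded jets is a jet, with $D(uv)=u\,Dv+v\,Du$. If $F=(f_1,\dots,f_m)$ is Lipschitz and $\Theta$ is smooth with bounded first and second derivatives, then $\Theta(F)$ is a jet with $D\,\Theta(F)=\sum_l\partial_l\Theta(F)[f_l]$, by Taylor's formula.

Fix an integer $M\ge1$ and a number $\beta\ge1$. A \emph{frame} is a tuple $\omega=(\omega_1,\dots,\omega_M)$ of forms with $|\omega_i|\le1$. For $a\in\R^M$ we put $a\cdot\omega:=\sum_ia_i\omega_i$.

Let $\omega_1,\dots,\omega_{M+1}$ be forms with $|\omega_i|\le1$, and let $\eta>0$. An \emph{$\eta$-reduction} of this tuple consists of jets $t_i$, forms $\zeta_i$, and Lipschitz functions $s_i\colon X\to[0,1]$ and $b_{li}\colon X\to\R$, where $1\le i\le M+1$ and $1\le l<i$, such that
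\begin{gather}
|t_i|\le\eta,\qquad \Lip t_i\le\beta,\label{R1}\\
|\zeta_i|\le s_i/2,\qquad \zeta_{M+1}=0,\qquad \sum_{l<i}|b_{li}|\le\beta s_i,\qquad s_lb_{li}=0,\label{R2}\\
\Big|Dt_i+s_i\omega_i-\sum_{l<i}b_{li}\omega_l-\zeta_i\Big|\le\eta.\label{R3}
\end{gather}
Its \emph{free set} is the set of points at which $s_i=1$ and $\zeta_i=0$ for some $i$. At such a point the perturbed form $\omega_i+Dt_i$ is, up to an error $\eta$, a combination of the preceding forms.

Finally, given $\eps\in(0,1)$, put $\delta:=\eps/M$ and $q:=\delta/(12\beta)$. For $a\in\R^M$ let $\bar a:=(q^{M-i}a_i)_{i=1}^M$ and
$$
\|a\|:=\frac1{2\beta}\big(|\bar a|_2^2+\delta|\bar a|_1^2\big)^{1/2}.
$$
This norm is nondecreasing in each $|a_i|$, and
\begin{equation}
\label{comp}
\beta\|a\|\le|a|_1\le\Lambda\|a\|,\qquad\text{where }\Lambda:=2\beta\sqrt M\,(12\beta M/\eps)^{M-1}.
\end{equation}

\subsection{Auxiliary results}
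The first lemma explains the choice of the norm.

\begin{lemma}
\label{model}
{\rm(a)} For all $a,b\in\R^M$ we have $\|a+b\|^2+(1-\eps)\|a-b\|^2\le2\|a\|^2+2\|b\|^2$.

{\rm(b)} Suppose that $Ae_i=(1-s_i/2)e_i+\sum_{l<i}b_{li}e_l$ for $i\le M$, where $s_i\in[0,1]$ and $\sum_{l<i}|b_{li}|\le\beta s_i$. Then $\|Aa\|\le\|a\|$ for all $a\in\R^M$.
\end{lemma}

\begin{proof}
(a) The parallelogram law for $|\cdot|_2$ and the convexity of $|\cdot|_1^2$ give
$$
\|a+b\|^2+(2\beta)^{-2}|\bar a-\bar b|_2^2\le2\|a\|^2+2\|b\|^2.
$$
Moreover, $\|a-b\|^2\le(1+\eps)(2\beta)^{-2}|\bar a-\bar b|_2^2$.

(b) Let $\Delta:=\sum_is_i|\bar a_i|\le|\bar a|_1$. The vector $\overline{Aa}$ differs from $((1-s_i/2)\bar a_i)_i$ by the vector $\sum_i\sum_{l<i}q^{i-l}b_{li}\bar a_ie_l$, whose $\ell^1$ norm is at most $q\beta\Delta=\delta\Delta/12$. Hence
$|\overline{Aa}|_1\le|\bar a|_1-\Delta/4$ and $|\overline{Aa}|_2\le|\bar a|_2+\delta\Delta/12$. Squaring, we get
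$$
\delta|\overline{Aa}|_1^2\le\delta|\bar a|_1^2-\tfrac14\delta\Delta|\bar a|_1,
\qquad
|\overline{Aa}|_2^2\le|\bar a|_2^2+\tfrac14\delta\Delta|\bar a|_1,
$$
and it remains to add these inequalities.
\end{proof}

\begin{lemma}
\label{redd}
Let $X$ be doubling and $\beta=3$. There is $M$, depending only on the doubling constant, such that any forms $\omega_1,\dots,\omega_{M+1}$ with $|\omega_i|\le1$ have, for every $\eta>0$, an $\eta$-reduction whose free set is $X$.
\end{lemma}

\begin{proof}
Let $r>0$ and let $Y$ be a maximal $r$-separated subset of $X$. Color $Y$ with $M_1$ colors so that distinct points of the same color are at least $40r$ apart. There is also $M_2$ with the following property: among any $M_2$ functions that are $1$-Lipschitz and vanish at a point $y$, two differ by at most $r$ on $B(y,20r)$. Indeed, we can record their values, with precision $r/2$, on an $r/4$-net of this ball and apply the pigeonhole principle. Both $M_1$ and $M_2$ depend only on the doubling constant. Let $M:=M_1M_2$, and split $\{1,\dots,M\}$ into $M_1$ blocks of size $M_2$, one for each color.

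Let $\Theta$ be the convolution of the function $(\alpha,\tau)\mapsto\max\{-\tau_+,\min\{\alpha,\tau_+\}\}$ with an even smooth probability density supported in $[-r,r]^2$. The gradient of this function is a.e.\ one of $(1,0)$, $(0,\pm1)$, $(0,0)$. Therefore
$$
0\le\partial_1\Theta\le1,\qquad|\partial_2\Theta|\le1-\partial_1\Theta.
$$
Moreover, $|\Theta-\alpha|\le|\alpha|+r$ everywhere, $\Theta=0$ for $\tau\le-r$, and $\Theta=\alpha$ for $\tau\ge|\alpha|+2r$.

Fix $y\in Y$ and choose $f_j$ with $[f_j]=\omega_j(y)$ and $f_j(y)=0$. The block of the color of $y$ contains indices $l(y)<i(y)$ such that $z:=f_{i(y)}-f_{l(y)}$ satisfies $|z|\le r$ on $B(y,20r)$. With $\psi:=\frac12d(\cdot,y)-2r$, define on this ball
$$
t_y:=\Theta(z,\psi)-z,\quad s_y:=1-\partial_1\Theta(z,\psi),\quad
\zeta_y:=\partial_2\Theta(z,\psi)[\psi],\quad Dt_y:=\zeta_y-s_y[z].
$$
Then $|t_y|\le2r$, $\Lip t_y\le3$, and $|\zeta_y|\le s_y/2$. On $B(y,2r)$ we have $s_y=1$ and $\zeta_y=0$. All four objects vanish outside $B(y,10r)$, because $\psi\ge3r$ there, and we extend them by zero to $X$. We also have
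\begin{equation}
\label{err}
|Dt_y+s_y\omega_{i(y)}-s_y\omega_{l(y)}-\zeta_y|\le20r\max_j\Lip\omega_j.
\end{equation}

Let $t_i,Dt_i,s_i,\zeta_i$ be the sums of these objects over all $y$ with $i(y)=i$. Let $b_{li}$ be the sum of $s_y$ over all $y$ with $l(y)=l$ and $i(y)=i$. For $i=M+1$ the sums are empty. All points $y$ that contribute to indices of one block have the same color, so their balls $B(y,20r)$ are disjoint. This gives \eqref{R2}. Two points at distance less than $10r$ either lie in one such ball, or both lie outside all the corresponding balls $B(y,10r)$. For such pairs, the Lipschitz estimates and \eqref{jet} follow from the formulas above, uniformly in $y$. For the other pairs they follow from boundedness. In particular, $t_i$ is a jet with $|t_i|\le2r$ and $\Lip t_i\le3$. By \eqref{err}, we obtain an $\eta$-reduction if $r$ is small. Its free set is $X$, since the balls $B(y,2r)$ cover $X$.
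\end{proof}

A reduction allows us to insert a new form $\theta$ into a frame.

\begin{lemma}
\label{exch}
Let $\omega$ be a frame, let $\theta$ be a form with $|\theta|\le1$, and consider an $\eta$-reduction of $(\omega_1,\dots,\omega_M,\theta)$. Then there are a frame $\omega'$ and bounded Lipschitz maps $A\colon X\to\R^{M\times M}$, $\phi\colon X\to\R^M$, and $\kappa\colon X\to[0,1]$ with the following properties: $\kappa=1$ on the free set, $\|A(x)a\|\le\|a\|$ for all $x$ and $a$, $\|\phi\|\le\kappa$, and
$$
|\omega_i+Dt_i-(Ae_i)\cdot\omega'|\le7\beta\eta\quad(i\le M),
\qquad
|\kappa\theta+Dt_{M+1}-\phi\cdot\omega'|\le7\beta\eta.
$$
\end{lemma}

\begin{proof}
By \eqref{R2}, the forms $\tilde\omega_l:=((1-s_l)\omega_l+\zeta_l)/(1-s_l/2)$, $l\le M$, make up a frame, and $b_{li}\omega_l=b_{li}\tilde\omega_l$. Let $A_0(x)$ be the matrix in Lemma~\ref{model}(b), and put $b:=(b_{l,M+1})_{l\le M}$ and $s:=s_{M+1}$. Then \eqref{R3} reads
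\begin{equation}
\label{tilde}
|\omega_i+Dt_i-(A_0e_i)\cdot\tilde\omega|\le\eta\quad(i\le M),
\qquad
|s\theta+Dt_{M+1}-b\cdot\tilde\omega|\le\eta.
\end{equation}
We now overwrite $\tilde\omega_l$ by $\theta$ where $\tilde\omega_l$ is small. For $m=1,2,3$ put $\chi_{l,m}:=\min\{1,(m-|\tilde\omega_l|/\eta)_+\}$, so that $\chi_{l,m+1}=1$ wherever $\chi_{l,m}>0$. Define
$$
\omega_l':=(1-\chi_{l,2})\tilde\omega_l+\chi_{l,2}\theta,\qquad
E:=\operatorname{diag}(1-\chi_{l,3}),\qquad
\psi_l:=\frac{\chi_{l,1}}{\max\{1,\sum_j\chi_{j,1}\}}.
$$
Then $\omega'$ is a frame, $\psi\cdot\omega'=|\psi|_1\theta$, and
$$
|a\cdot\tilde\omega-(Ea)\cdot\omega'|=\Big|\sum_la_l\chi_{l,3}\tilde\omega_l\Big|\le3\eta|a|_1\quad\text{for }a\in\R^M.
$$
Let $A:=EA_0$, $\phi:=Eb+(1-s)\psi$, and $\kappa:=s+(1-s)|\psi|_1$. The two error estimates follow from \eqref{tilde}, since $|A_0e_i|_1\le2\beta$ and $|b|_1\le\beta s$. Lemma~\ref{model}(b) shows that $A(x)$ is a contraction, and \eqref{comp} gives $\|\phi\|\le\kappa$. At a point of the free set, either $s=1$, or some $\tilde\omega_l$ vanishes and then $|\psi|_1=1$. In both cases $\kappa=1$.
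\end{proof}

The last lemma passes from a family of seminorms to minimal weak upper gradients. The principle that it is enough to approximate distance functions appears in the work of Fornasier, Savar\'e, and Sodini \cite{FSS}.

Suppose that $V$ is a vector space, $c\mapsto u_c$ is a linear map from $V$ to the Lipschitz functions on $X$, and $\cN_x$, $x\in X$, are seminorms on $V$ such that each function $x\mapsto\cN_x(c)$ is bounded and Borel. A map $\xi\colon X\to V$ is a \emph{label} of a Lipschitz function $f$ if $X$ has a finite Borel partition such that, on each piece, $\xi$ has a constant value $c$ and $f-u_c$ is constant. We write $\cN\xi(x):=\cN_x(\xi(x))$. Labels can be combined linearly. A maximum or minimum of finitely many labelled functions is labelled by using, at each point, the label of the first function that attains it.

\begin{lemma}
\label{transfer}
Equip $X$ with a metric $\varrho$ satisfying \eqref{bilip}, and let $\mu$ be a measure. Assume that
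\begin{enumerate}
\item[(a)] $\lip_au_c(x)\le\cN_x(c)$ for all $x\in X$ and $c\in V$;
\item[(b)] each function $\varrho(\cdot,y)$ is the pointwise limit of an increasing sequence of functions that have labels $\xi$ with $\cN\xi\le1$;
\item[(c)] for $\mu$-a.e.\ $x$, the seminorm $\cN_x$ satisfies the inequality in Lemma~\ref{model}(a).
\end{enumerate}
Then \eqref{para} holds for every $p\in[1,\infty)$.
\end{lemma}

\begin{proof}
The assumptions pass to closed subsets, so we may assume that $\mu$ has full support.

If $\xi$ is a label of $f$, then $\cN\xi$ is an upper gradient of $f$. Indeed, let $\gamma$ be parametrized by arc-length. Almost every $t$ is an accumulation point of the preimage of the piece that contains $\gamma(t)$. Hence, with $c=\xi(\gamma(t))$, assumption (a) gives $|(f\circ\gamma)'(t)|=|(u_c\circ\gamma)'(t)|\le\cN\xi(\gamma(t))$ for a.e.\ $t$.

Let $\cG_0$ be the set of pairs $(f,g)$ such that $g$ is $p$-integrable on balls and $g\ge\cN\xi$ a.e.\ for some label $\xi$ of $f$. Let $\cG$ be the closure of $\cG_0$ with respect to $L^p$ convergence on balls. If $(f,g)\in\cG$ and $\alpha,\alpha'\in\R$, then $(\alpha f+\alpha',g')\in\cG$ for every $g'\ge|\alpha|g$ that is $p$-integrable on balls. Next, if $(f_i,g_i)\in\cG$ for $i=1,\dots,m$, then
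\begin{equation}
\label{latt}
(f,g)\in\cG,\quad\text{where }f:=\max_if_i\text{ and }g(x):=\max\{g_i(x):f_i(x)=f(x)\}.
\end{equation}
To see this, take pairs $(f_{i,k},g_{i,k})\in\cG_0$ that converge to $(f_i,g_i)$ in $L^p$ on balls and a.e. Let $g^k(x):=g_{i,k}(x)$, where $i$ is the first index that maximizes $f_{i,k}(x)$. Then $\limsup_kg^k\le g$ a.e., and $g^k\le\sum_ig_{i,k}$. Hence the pairs $(\max_if_{i,k},\max\{g^k,g\})\in\cG_0$ converge to $(f,g)$. The analogous statement holds for minima.

We claim that $(f,\lip_af)\in\cG$ for every Lipschitz function $f$. By (b), $(\varrho_y,1)\in\cG$, where $\varrho_y:=\varrho(\cdot,y)$. Fix $r>0$, and put $\ell:=\Lip f$, $\ell_y:=\Lip(f|_{B(y,2r)})$, and
$$
T_y:=f(y)-(\ell_y+r)\varrho_y-2\ell(\varrho_y-r)_+.
$$
Considering the cases $\varrho_y<2r$ and $\varrho_y\ge2r$, we find that $T_y\le f-r\varrho_y$. Since $T_y$ is the minimum of two affine functions of $\varrho_y$, the pair $(T_y,\ell_y+r+2\ell\chi_{\{\varrho_y\ge r\}})$ belongs to $\cG$. If $\{y_i\}$ is dense in $X$, then $\max_{i\le k}T_{y_i}$ increases to $f$. As soon as this maximum at $x$ exceeds $f(x)-r^2$, every maximizing index satisfies $\varrho(x,y_i)<r$, and so $\ell_{y_i}\le\Lip(f|_{B(x,3r)})$. By \eqref{latt} and dominated convergence, $(f,\Lip(f|_{B(\cdot,3r)})+r)\in\cG$. The claim follows on letting $r\to0$.

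Lemma~\ref{dens} now shows that $(u,g_u)\in\cG$ for every $u\in N^{1,p}$. Given $u,v\in N^{1,p}$, take pairs $(f_k,g_k)\to(u,g_u)$ and $(f_k',g_k')\to(v,g_v)$ from $\cG_0$, with labels $\xi_k$ and $\xi_k'$. The functions $h_k^\pm:=\cN(\xi_k\pm\xi_k')$ are upper gradients of $f_k\pm f_k'$, and (c) gives
$$
\big((h_k^+)^2+(1-\eps)(h_k^-)^2\big)^{1/2}\le\big(2g_k^2+2(g_k')^2\big)^{1/2}\quad\text{a.e.}
$$
Fix a ball $B$. The right-hand side converges in $L^p(B)$. Hence $h_k^\pm\to h^\pm$ weakly in $L^p(B)$ along a subsequence; for $p=1$ we use the Dunford--Pettis theorem. The left-hand side is convex in $(h_k^+,h_k^-)$, so the inequality passes to the limit. Since $g_{u\pm v}\le h^\pm$ a.e.\ in $B$ by Lemma~\ref{lsc}, we obtain \eqref{para}.
\end{proof}

\subsection{Proof of the main result}
Theorem~\ref{main} follows from Lemma~\ref{redd}, case (A) of the next proposition, and Lemma~\ref{ucl}.

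\begin{proposition}
\label{constr}
Let $L:=6\beta\Lambda$, with $\Lambda$ as in \eqref{comp}. Assume one of the following conditions, each required for all forms $\omega_1,\dots,\omega_{M+1}$ with $|\omega_i|\le1$ and all $\eta>0$.
\begin{enumerate}
\item[(A)] There is an $\eta$-reduction whose free set is $X$.
\item[(B)] For a fixed measure $\mu$ and every finite $\nu\ll\mu$, there is an $\eta$-reduction whose free set has $\nu$-measure at least $\nu(X)/4$.
\end{enumerate}
Then there is a metric $\varrho$ satisfying \eqref{bilip} such that \eqref{para} holds for all $p\in[1,\infty)$, for every measure in case {\rm(A)}, and for $\mu$ in case {\rm(B)}.
\end{proposition}

\begin{proof}
\emph{Step 1. The iteration.}
Choose a sequence $\{x_j\}_{j\ge0}$, every tail of which is dense in $X$. Choose integers $0\le j(k)\le k$, for $k\ge0$, so that every nonnegative integer occurs infinitely often. In case (B), fix a finite measure $\mu_0$ with the same null sets as $\mu$.

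We will construct frames $\omega^k$, jets $u_j^k$, and bounded Lipschitz maps $a_j^k\colon X\to\R^M$ such that $u_j^k=d(\cdot,x_j)$ and $a_j^k=0$ for $j\ge k$. Together with $\omega^0:=0$, this defines stage $0$. The \emph{remainders} are the forms
$$
\sigma_j^k:=Du_j^k-a_j^k\cdot\omega^k.
$$
Suppose that stage $k$ has been defined. Put $R_0:=\infty$ and, if $k\ge1$, use \eqref{jet} to choose $0<R_k\le\min\{R_{k-1},2^{-k}\}$ such that for all $j$,
\begin{equation}
\label{Rk}
|u_j^k(y)-u_j^k(x)-Du_j^k(x;y)|\le2^{-k}d(x,y)\quad\text{if }d(x,y)\le R_k.
\end{equation}
The left-hand side vanishes for $j\ge k$, so this is possible, and \eqref{Rk} also holds for $k=0$.

Let $m:=j(k)$, $h_m:=|\sigma_m^k|$, and $h_j:=0$ for $j\ne m$. For a small $\eta>0$, put $\theta:=\sigma_m^k/(h_m+\eta)$ and take an $\eta$-reduction of $(\omega^k_1,\dots,\omega^k_M,\theta)$. It is given by (A), or by (B) with $\nu=h_m\mu_0$. Apply Lemma~\ref{exch} and define
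$$
\omega^{k+1}:=\omega',\qquad
u_j^{k+1}:=u_j^k+\sum_{i\le M}a_{j,i}^kt_i+h_jt_{M+1},\qquad
a_j^{k+1}:=Aa_j^k+h_j\phi.
$$
Nothing changes for $j>k$. Let $O(\eta)$ stand for a form of norm at most $C\eta$, with $C$ depending only on $\beta$ and on stage $k$. The product rule, \eqref{R1}, and Lemma~\ref{exch} yield
\begin{align*}
Du_j^{k+1}&=\sigma_j^k+\sum_{i\le M}a_{j,i}^k(\omega_i^k+Dt_i)+h_jDt_{M+1}+O(\eta)\\
&=\sigma_j^k-\kappa h_j\theta+a_j^{k+1}\cdot\omega^{k+1}+O(\eta).
\end{align*}
Also, $|h_m\theta-\sigma_m^k|\le\eta$. We can therefore fix $\eta$ so small that for all $j$,
\begin{gather}
|\sigma_j^{k+1}|\le|\sigma_j^k|-\kappa h_j+2^{-k},\label{sig}\\
|u_j^{k+1}-u_j^k|\le2^{-k}\min\{R_k,1\},\qquad
\eta\Big(\Lip h_j+\sum_i\Lip a_{j,i}^k\Big)\le2^{-k}.\label{small}
\end{gather}
This completes stage $k+1$.

\emph{Step 2. The limit seminorms.}
Let $V$ be the space of finitely supported real sequences $c=(c_j)_{j\ge0}$. Put $u_c^k:=\sum_jc_ju_j^k$, $a_c^k:=\sum_jc_ja_j^k$, and
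$$
\cN_x^k(c):=\|a_c^k(x)\|+\sum_j|c_j|\big(|\sigma_j^k|(x)+2^{1-k}\big).
$$
Lemma~\ref{exch} gives $\|a_c^{k+1}\|\le\|a_c^k\|+\kappa\sum_j|c_j|h_j$. Together with \eqref{sig}, this shows that $\cN_x^{k+1}\le\cN_x^k$. Hence $\cN_x:=\lim_k\cN_x^k$ is a seminorm, and $x\mapsto\cN_x(c)$ is bounded and upper semicontinuous.

Likewise, $|\sigma_j^k|+2^{1-k}$ decreases to a bounded function $\sigma_j^\infty\ge0$. Consider the infinitely many $k$ with $j(k)=j$. For these, \eqref{sig} gives $|\sigma_j^{k+1}|\le2^{-k}$ in case (A), and
$$
\int|\sigma_j^{k+1}|\,d\mu_0\le\frac34\int|\sigma_j^k|\,d\mu_0+2^{-k}
$$
in case (B). Thus all $\sigma_j^\infty$ vanish everywhere in case (A), and $\mu$-a.e.\ in case (B). Where they vanish, $\cN_x(c)=\lim_k\|a_c^k(x)\|$. By Lemma~\ref{model}(a), assumption (c) of Lemma~\ref{transfer} holds for the measures in question.

\emph{Step 3. The limit functions.}
By \eqref{small}, $u_c^k$ converges uniformly to a function $u_c$ that depends linearly on $c$. We claim that
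\begin{equation}
\label{lipest}
|u_c(y)-u_c(x)|\le2\beta\Lambda\,\cN_x^k(c)\,d(x,y)\quad\text{if }d(x,y)\le R_k.
\end{equation}
Since $\cN_x^k$ decreases and $R_k\to0$, we may assume that $d(x,y)>R_{k+1}$. Put $H:=|a_c^k(x)|_1+\sum_j|c_j||\sigma_j^k|(x)$, and split
$$
u_c=u_c^k+(u_c^{k+1}-u_c^k)+(u_c-u_c^{k+1}).
$$
We estimate the difference quotient of each term between $x$ and $y$. For the first term it is at most $H+2^{-k}|c|_1$, by \eqref{Rk}. For the second it is at most $\beta H+2^{-k}|c|_1$, by \eqref{R1} and the second inequality in \eqref{small}. For the third it is at most $2^{1-k}|c|_1$, because $|u_c-u_c^{k+1}|\le2^{-k}R_{k+1}|c|_1$. The sum is at most $2\beta(H+2^{1-k}|c|_1)$, and \eqref{lipest} follows from \eqref{comp}.

Let $c$ be the $j$th unit vector and write $u_j$ for $u_c$. Then $\cN_x^k(c)\le1+2^{1-k}$ for $k\le j$. Hence $\cN_x(c)\le1+2^{1-j}$, and \eqref{lipest} with $k=0$ shows that $u_j$ is $L$-Lipschitz. Also, \eqref{small} gives
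\begin{equation}
\label{close}
|u_j-d(\cdot,x_j)|\le2^{1-j}.
\end{equation}

\emph{Step 4. The metric.}
Let $\cK$ be the family of $L$-Lipschitz functions that have a label $\xi$ with $\cN\xi\le1$. It contains the constants and the functions $f_j:=u_j/(1+2^{1-j})$. It is closed under change of sign, addition of constants, and finite maxima and minima. Define
$$
\varrho(x,y):=\sup_{f\in\cK}|f(x)-f(y)|.
$$
Clearly $\varrho\le Ld$. Taking a subsequence $x_j\to x$ in \eqref{close}, we see that $\varrho\ge d$.

The function $\varrho(\cdot,y)$ is the supremum of those $f\in\cK$ that vanish at $y$. By separability and equicontinuity, countably many of them suffice. Taking their finite maxima, we verify assumption (b) of Lemma~\ref{transfer}.

To verify assumption (a), suppose that $\cN_x(c)<1$. Choose $k\ge1$ and $r\le R_k/2$ such that $\cN_y^k(c)<1$ for all $y\in B:=B(x,r)$. By \eqref{lipest}, $u_c$ is $L$-Lipschitz on $B$. By \eqref{close}, there is $j$ such that $h:=(r/2-f_j)_+\in\cK$ is positive at $x$ and vanishes outside $B$. Let
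$$
f:=\max\{-h,\min\{u_c-u_c(x),h\}\}.
$$
This function is $L$-Lipschitz on $B$. If $z\notin B$, then $|f(y)-f(z)|\le h(y)\le Ld(y,z)$ for all $y$. So $f$ is $L$-Lipschitz on $X$. Labelling it by $0$ outside $B$, we see that $f\in\cK$. Hence $f$ is $1$-Lipschitz with respect to $\varrho$. Since $f=u_c-u_c(x)$ near $x$, we get $\lip_au_c(x)\le1$ with respect to $\varrho$, and (a) follows by homogeneity. An application of Lemma~\ref{transfer} completes the proof.
\end{proof}

\section{Spaces of finite tangential dimension}
\label{findim}

To prove Theorem~\ref{main2}, we verify condition (B) of Proposition~\ref{constr} with $M=n$. We need a version for jets of the width functions of Alberti, Cs\"ornyei, and Preiss; see \cite[Lemma~4.12]{AM}. Metric versions are due to Schioppa \cite{Sch} and Bate \cite{Bate}, and the compactness argument below follows their idea.

\begin{lemma}
\label{width}
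Let $\eta>0$, and let a Lipschitz function $f$ be $\eta$-flat on a compact set $K$. Then there are a jet $w$, with $\sup|w|$ as small as we wish, and a Lipschitz function $s\colon X\to[0,1]$, such that $s=1$ on $K$,
$$
|Dw-s[f]|\le3\eta,\qquad\text{and}\qquad\Lip w\le\Lip f+3\eta.
$$
\end{lemma}

\begin{proof}
For $\delta>0$, let $c(x,y):=\eta\,d(x,y)$ if $d(x,y)\le\delta$, and $c(x,y):=\eta\,d(x,y)+(f(y)-f(x))_+$ otherwise. For $x\in K$ put
$$
f_\delta(x):=\inf\Big\{f(x_0)+\sum_{j=1}^kc(x_{j-1},x_j):\ k\ge0,\ x_j\in K,\ x_k=x\Big\}.
$$
Then $f_\delta\le f$ and $f_\delta(y)\le f_\delta(x)+c(x,y)$ on $K$.

We claim that $f_\delta\to f$ uniformly on $K$ as $\delta\to0$. Otherwise there are $\tau>0$, a sequence $\delta\to0$, and chains for which the expression in braces is at most $f(x_k)-\tau$. Their lengths are bounded. Parametrize each chain by its accumulated length. Along a subsequence, the graphs converge in the Hausdorff distance to the graph of a $1$-Lipschitz map $\gamma\colon I\to K$, where $I$ is compact, $\min I=0$, and $\max I=\ell$. Each component $(a,b)$ of $[0,\ell]\setminus I$ is a limit of single steps, which are eventually longer than $\delta$. Consequently,
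$$
f(\gamma(0))+\eta\ell+\sum_{(a,b)}\big(f(\gamma(b))-f(\gamma(a))\big)_+\le f(\gamma(\ell))-\tau.
$$
Since $|(f\circ\gamma)'|\le\eta$ a.e.\ on $I$, this contradicts the fundamental theorem of calculus, applied to $f\circ\gamma$ extended affinely to the intervals $(a,b)$.

Given $\tau>0$, fix $\delta$ with $f-f_\delta\le\tau$ on $K$. Choose $0<\delta'\le\delta$ with $4\delta'\Lip f<\eta\delta$ and $4\eta\delta'\le\tau$, and let $y_1,\dots,y_m$ be a $\delta'$-net in $K$. Put $G:=(f,d(\cdot,y_1),\dots,d(\cdot,y_m))$, and define on $\R^{1+m}$
$$
T_j(\alpha,r_1,\dots,r_m):=f_\delta(y_j)+3\eta r_j+(\alpha-f(y_j)-\eta\delta)_+,\qquad T:=\min_jT_j.
$$
Let $y\in K$. From $f_\delta(y)\le f_\delta(y_j)+c(y_j,y)$ we get $T_j(G(y))\ge f_\delta(y)+\eta\,d(y,y_j)$ for all $j$. On the other hand, $T_j(G(y))\le f_\delta(y)+4\eta\delta'$ if $d(y,y_j)\le\delta'$. Hence $|T(G(y))-f(y)|\le\tau$. Moreover, every minimizing index has $d(y,y_j)\le4\delta'$, and so $f(y)-f(y_j)<\eta\delta$. It follows that $\partial_\alpha T=0$ in a neighborhood of the compact set $G(K)$.

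A sufficiently fine mollification $\Theta$ of $T$ therefore satisfies $\partial_\alpha\Theta=0$ and $|\alpha-\Theta|\le2\tau$ on $G(K)$. Everywhere, $0\le\partial_\alpha\Theta\le1$ and $\sum_j|\partial_{r_j}\Theta|\le3\eta$. Take a smooth function $\vartheta$, with compactly supported derivative, such that $0\le\vartheta'\le1$, $|\vartheta|\le3\tau$, and $\vartheta(t)=t$ for $|t|\le2\tau$. With $\Xi:=\vartheta(\alpha-\Theta)$, the jet $w:=\Xi(G)$ and the function $s:=\partial_\alpha\Xi(G)$ have the required properties, and $|w|\le3\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
It suffices to verify (B) with $M=n$ and $\beta=\beta(n)$, because then $6\beta\Lambda=C(n)\eps^{1-n}$, and Proposition~\ref{constr} and Lemma~\ref{ucl} apply. Let the forms $\omega_1,\dots,\omega_{n+1}$, the measure $\nu$, and $\eta\in(0,1)$ be given. It is enough to find a suitable $C(n)\eta$-reduction.

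Choose $r>0$ with $2r\max_l\Lip\omega_l\le\eta$, and cover $X$ by countably many balls $B(y,r)$. To each ball associate a map $F=(f_1,\dots,f_{n+1})$ with $[f_l]=\omega_l(y)$. By the hypothesis and the inner regularity of $\nu$, there are finitely many disjoint compact sets $K$, of total measure at least $\nu(X)/2$, with the following property: each $K$ lies in one of the balls $B(y,r)$, and $v\cdot F$ is $\eta$-flat on $K$ for some unit vector $v$. Choose Lipschitz functions $\chi_K\colon X\to[0,1]$ with disjoint supports, equal to $1$ on $K$ and to $0$ outside $B(y,2r)$.

Fix $K$, and let $i=i(K)$ maximize $7^i|v_i|$. Then $|v_l/v_i|\le7^{i-l}$ for all $l$, and $|v_i|\gtrsim1$. Write
$$
f:=\frac{v\cdot F}{v_i}=\sum_{l\le i}\frac{v_l}{v_i}f_l+z,
\qquad z:=\sum_{l>i}\frac{v_l}{v_i}f_l.
$$
Thus $\Lip z\le1/6$, and $z=0$ if $i=n+1$. Lemma~\ref{width} provides $w$ and $s$ with $|Dw-s[f]|\lesssim\eta$, $\Lip w\lesssim1$, and $s=1$ on $K$. Put $s_K:=\chi_Ks$.

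Let $\pi$ be a smooth periodic function with $-2\le\pi'\le1$ and $\pi'=1$ on half of each period. By rescaling, we can make $\sup|\pi|$ as small as we wish. By Fubini's theorem, we can then translate $\pi$ so that $\pi'(z)=1$ on a subset of $K$ of measure at least $\nu(K)/2$. Define
$$
t_K:=-\chi_Kw+s_K\pi(z),\qquad
\zeta_K:=s_K(\pi'(z)-1)[z],\qquad
b_{lK}:=-s_K\frac{v_l}{v_i}\quad(l<i).
$$
Then $|\zeta_K|\le s_K/2$ and $\sum_{l<i}|b_{lK}|\lesssim s_K$. By the product rule,
\begin{multline*}
Dt_K+s_K\omega_i-\sum_{l<i}b_{lK}\omega_l-\zeta_K\\
=-\chi_K(Dw-s[f])+s_K\sum_{l\le i}\frac{v_l}{v_i}(\omega_l-[f_l])-w[\chi_K]+\pi(z)[s_K].
\end{multline*}
The first two terms on the right have norm $\lesssim\eta\chi_K$. We choose first $\sup|w|$ and then $\sup|\pi|$ so small that $|t_K|\le\eta$, $\Lip t_K\lesssim1$, and the last two terms, summed over all $K$, have norm at most $\eta$.

Let $t_i,s_i,\zeta_i,b_{li}$ be the sums of $t_K,s_K,\zeta_K,b_{lK}$ over all $K$ with $i(K)=i$. Since the supports of the $\chi_K$ are disjoint, this is a $C(n)\eta$-reduction with $\beta=\beta(n)$. Its free set contains all the sets $K\cap\{\pi'(z)=1\}$, so it has measure at least $\nu(X)/4$.
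\end{proof}

\section{Optimality}
\label{opt}

The proof of Theorem~\ref{main3} uses a self-similar space and an almost maximally stretched configuration, in the spirit of the examples of Laakso \cite{La} and of Lang and Plaut \cite{LP}. Fix $n\ge2$. Cubes are closed, have sides parallel to the axes, and carry the $\ell^\infty$ metric. The side length of a cube $D$ is $\ell(D)$.

\subsection{The space}
A \emph{type} is a pair $(i,\varsigma)$ with $1\le i<n$ and $\varsigma=\pm1$. The \emph{diagonal} of this type of a cube $D$ with center $c$ is the set $\{x\in D:x_{i+1}-c_{i+1}=\varsigma(x_i-c_i)\}$. Define a linear isometry $J$ from $\{x_{i+1}=0\}$ into $\R^n$ by
$$
Je_i:=e_i+\varsigma e_{i+1},\qquad Je_l:=e_l\quad(l\ne i,i+1).
$$
Its range is parallel to the diagonals of type $(i,\varsigma)$.

Fix a sequence of types in which each type occurs infinitely often. Let $m_k:=2^{k+1}$, $Q:=[0,1]^n$, and $\cD_0:=\{Q\}$. For $k\ge1$, divide each $D\in\cD_{k-1}$ into $m_k^n$ equal cubes. \emph{Select} the $(m_k-2)^{n-1}$ of them that are centered on the diagonal of $D$ of the $k$th type and do not touch $\partial D$, and assign that type to them. The cubes that were not selected form $\cD_k$. Put $K:=\bigcap_k\bigcup\cD_k$. Then:
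\begin{enumerate}
\item[(i)] the selected cubes $R$ have disjoint interiors and total volume at most $1/2$, and $\ell(R)\le\min\{1/4,\dist(R,\partial Q)\}$;
\item[(ii)] the layer of thickness $(m_1\cdots m_k)^{-1}$ along any face of $Q$ is a union of cubes from $\cD_k$, so the proportion of its volume outside $K$ is at most $2^{-k-1}$.
\end{enumerate}

For each selected cube $R$, of type $(i,\varsigma)$, take a new cube $S=[0,\ell(R)]^n$, and write $R_S:=R$. Glue the face $\{x_{i+1}=0\}$ of $S$, called its \emph{base}, onto the diagonal of $R$ of that type by an affine map with linear part $J$. These new cubes are the \emph{children} of $Q$. Repeat the rescaled construction in each of them, and continue indefinitely. We call $Q$ and all its descendants \emph{cells}. Their union, with the gluing metric, is a geodesic space in which every cell embeds isometrically. Let $(X,d)$ be its completion, and let $\mu$ be the sum of the Lebesgue measures of the cells.

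Let $T(S)$ be the union of a cell $S$ and its descendants. By (i),
$$
\diam T(S)\le2\ell(S),\qquad\mu(T(S))\le2\ell(S)^n.
$$
Only finitely many cells have side length above a given positive number, so $X$ is compact. For a Lipschitz function $u$ on $X$, we denote by $\nabla u$ its gradient in the coordinates of each cell.

\begin{proposition}
\label{PI}
The space $(X,d,\mu)$ is Ahlfors $n$-regular, that is, $\mu(B(x,r))\approx r^n$ for $r\le1$, and it supports a $1$-Poincar\'e inequality.
\end{proposition}

\begin{proof}
In a complete space with a doubling measure, it is enough to prove the Poincar\'e inequality for Lipschitz functions $u$ and their upper gradients \cite[Theorem~2]{Ke}. Every upper gradient $g$ of such a function satisfies $|\nabla u|\lesssim g$ a.e. Let $P$ be a box in a cell, with sides $\approx\ell$. Let $H\subseteq P$ be an $(n-1)$-dimensional cube of side $\approx\ell$, lying in the base of that cell or of one of its children. The classical Poincar\'e and trace inequalities state that
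\begin{equation}
\label{class}
\int_P|u-u_P|\lesssim\ell\int_P|\nabla u|,\qquad
\ell^n|u_H-u_P|\lesssim\ell\int_P|\nabla u|.
\end{equation}

Let $\mathcal C$ be a family of children $S$ with $R_S\subseteq P$, and put $W:=P\cup\bigcup_{S\in\mathcal C}T(S)$. Applying \eqref{class} in $S$ and in $R_S$, with $H$ the base of $S$, we get
$$
\mu(T(S))\,|u_S-u_P|\lesssim\ell(S)\int_{S\cup R_S}|\nabla u|+\int_{R_S}|u-u_P|.
$$
The cubes $R_S$ do not overlap, so
$$
\int_W|u-u_P|\le C(n)\,\ell\int_{P\cup\bigcup\mathcal C}|\nabla u|+\sum_{S\in\mathcal C}\int_{T(S)}|u-u_S|.
$$
Each term of the last sum has the same form as the left-hand side, and we iterate. Every cell occurs in at most two gradient terms, and the last sum tends to zero because $u$ is Lipschitz. Therefore
\begin{equation}
\label{W}
\int_W|u-u_P|\lesssim\ell\int_W|\nabla u|.
\end{equation}

Let $0<r\le1$, and call a cell \emph{large} if its side is at least $r$. Let $x$ belong to a large cell $S_0$, put $B:=B(x,3r)$, and let $\mathcal S$ be the family of large cells that meet $B$. For $S\in\mathcal S$, fix a point of $S\cap B$, and let $P_S$ consist of the points of $S$ within distance $8r$ of it. This is a box with sides between $r$ and $16r$, and it contains all points of $S$ within $r$ of $S\cap B$. Let $W_S$ be the union of $P_S$ and of the sets $T(S')$, over all children $S'$ of $S$ that are not large and satisfy $R_{S'}\subseteq P_S$. A path can enter $T(S')$ only through the base of $S'$. Hence the sets $W_S$ cover almost all of $B$. They lie in $B(x,13r)$, and $\mu(W_S)\approx r^n$.

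Join a large cell $S$ to a large child $S'$ if the base of $S'$ meets $B$. In that case $P_S\cap P_{S'}$ contains an $(n-1)$-dimensional cube of side $r$ in that base, and \eqref{class} gives
\begin{equation}
\label{adj}
r^n|u_{P_S}-u_{P_{S'}}|\lesssim r\int_{P_S\cup P_{S'}}|\nabla u|.
\end{equation}
Also, $R_{S'}\cap P_S$ contains a cube of side $r$, so $S$ is joined to at most $16^n$ children. If $S\in\mathcal S$, then a geodesic from $x$ to a point of $S\cap B$ meets every base that separates $S_0$ from $S$ in the tree of cells. By (i), the bases of a cell and of a large child are at least $r$ apart. So $S$ is reached from $S_0$ by at most three joins to a parent, followed by at most three joins to a child. Thus $\mathcal S$ is connected and has boundedly many elements. With \eqref{W} and \eqref{adj}, this gives
$$
\mu(B)\lesssim r^n\lesssim\mu(B(x,13r)),\qquad
\int_B|u-u_{P_{S_0}}|\lesssim r\int_{B(x,13r)}|\nabla u|.
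$$
Every point of $X$ is within $2r$ of a large cell, so both assertions follow for $r\le1$. For larger balls we use \eqref{W} with $W=T(Q)$.
\end{proof}

\subsection{Flat segments}
Let $\varrho$ satisfy \eqref{bilip}. By Kirchheim's theorem \cite[Theorem~2]{Ki}, for a.e.\ point $x$ of each cell $S$ there is a norm $N_x$ on $\R^n$, with $|\cdot|_\infty\le N_x\le L|\cdot|_\infty$, such that
\begin{equation}
\label{kirch}
\varrho(y,z)=N_x(y-z)+o(|y-x|_\infty+|z-x|_\infty)\quad\text{for }y,z\in S.
\end{equation}
We denote the dual norm by $N_x^*$.

\begin{lemma}
\label{grad}
If $u$ is Lipschitz and $p\in[1,\infty)$, then the minimal $p$-weak upper gradient of $u$ with respect to $\varrho$ equals $N_x^*(\nabla u(x))$ for a.e.\ $x$.
\end{lemma}

\begin{proof}
The upper gradient inequality along almost every line of direction $v$ in a cell gives $|\nabla u(x)\cdot v|\le g_u(x)N_x(v)$ a.e. Using rational $v$, we get $g_u(x)\ge N_x^*(\nabla u(x))$ a.e. Conversely, if $x$ is a $\mu$-density point of a cell $S$, then $\dist(y,S)=o(d(x,y))$ as $y\to x$, since $\mu$ is doubling. By \eqref{kirch}, the function $\limsup_{y\to x}|u(y)-u(x)|/\varrho(x,y)$, which is an upper gradient of $u$, equals $N_x^*(\nabla u(x))$ a.e.
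\end{proof}

\begin{proposition}
\label{flat}
Every set of full measure contains a sequence of points $x$ along which $N_x$ converges to a norm $N$ satisfying
\begin{equation}
\label{flateq}
N(e_i\pm e_{i+1})\le N(e_i)\quad\text{for }i=1,\dots,n-1.
\end{equation}
\end{proposition}

\begin{proof}
Call a point of the given set \emph{good} if it lies in exactly one cell, belongs to the copy of $K$ in that cell, and satisfies \eqref{kirch}. Fix $\tau\in(0,1)$, put $\Phi(x):=\sum_{l=1}^n\tau^lN_x(e_l)$, and let $\Phi^*$ be the supremum of $\Phi$ over all good points of all cells.

Fix a type $(i,\varsigma)$. Consider an $(n-1)$-dimensional cube $H$ of side $\ell$ in a cell, whose edges have either the directions $e_l$, $l\ne i+1$, or the directions $Je_l$, $l\ne i+1$. Let $\lambda_l(H)$ be the average of $\varrho(y,z)/\ell$ over all segments $[y,z]$ that cross $H$ parallel to its $l$th edge, and put
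$$
\Psi(H):=\sum_{l\ne i+1}\tau^l\lambda_l(H)\le nL.
$$

First, let $H$ be the base of a cell $S$ such that $R_S$ has type $(i,\varsigma)$. The value $\Psi(H)$ is the same in $S$ and in its parent. The slices $H_t:=\{x\in S:x_{i+1}=t\}$ satisfy $\Psi(H_t)\to\Psi(H)$ as $t\to0$. For almost every segment $[y,z]\subseteq S$ of direction $e_l$, the distance $\varrho(y,z)$ is at most the integral of $N_x(e_l)$ over the segment. So the average of $\Psi(H_t)$ over $0<t<h$ is at most the average of $\Phi$ over the layer $\{0<x_{i+1}<h\}$. Letting $h\to0$ through the values given by (ii), we conclude that $\Psi(H)\le\Phi^*$.

Next, let $x$ be good. Take $k$ such that the $k$th type is $(i,\varsigma)$, and let $H$ be the diagonal of this type of a cube that contains $x$ and belongs to the copy of $\cD_{k-1}$ in the cell of $x$. Then $H$ is divided into $m_k^{n-1}$ equal parts, of which $(m_k-2)^{n-1}$ are bases as above. By the triangle inequality, $\Psi(H)$ is at most the mean of $\Psi$ over the parts. Thus $\Psi(H)\le\Phi^*+2n^2L/m_k$. Letting $k\to\infty$ and using \eqref{kirch}, we get
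$$
\sum_{l\ne i+1}\tau^lN_x(Je_l)\le\Phi^*.
$$

Now choose a good point $x$ with $\Phi(x)\ge\Phi^*-\tau^n$. For every type, the last inequality gives
$$
N_x(e_i+\varsigma e_{i+1})\le N_x(e_i)+(L+1)\tau.
$$
It remains to let $\tau\to0$ and pass to a convergent subsequence of these norms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
By Proposition~\ref{PI}, only (a) and (b) remain to be proved.

(a) Apply \eqref{para} to Lipschitz extensions of linear functions with rational coefficients on the cells. By Lemma~\ref{grad}, almost every norm $N_x^*$ satisfies the inequality in Lemma~\ref{model}(a). Proposition~\ref{flat} yields a norm $N$ satisfying \eqref{flateq} such that $N^*$ also satisfies that inequality. Put $A:=1/(1-\eps)$. By duality (cf.\ \cite{BCL}),
\begin{equation}
\label{dual}
\Sigma:=N(a+b)^2+N(a-b)^2\le2N(a)^2+2A\,N(b)^2\quad\text{for all }a,b\in\R^n.
\end{equation}
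Indeed, choose $\xi_\pm$ with $\xi_\pm\cdot(a\pm b)=N(a\pm b)^2=N^*(\xi_\pm)^2$. The Cauchy--Schwarz inequality then gives
$$
\Sigma=(\xi_++\xi_-)\cdot a+(\xi_+-\xi_-)\cdot b\le(2\Sigma)^{1/2}\big(N(a)^2+A\,N(b)^2\big)^{1/2}.
$$

Fix $i<n$, and put $v:=e_i/N(e_i)$, $w:=e_{i+1}/N(e_{i+1})$, and $\tau:=N(e_{i+1})/N(e_i)$. By \eqref{flateq} and convexity, $\tau\le1$ and $N(v+tw)=1$ for $|t|\le\tau$. By \eqref{dual}, the functions $t\mapsto N(v\pm tw)^2-A(t-\tau)^2$ are concave. At $t=\tau$ they have value $1$ and left derivative $0$. Hence $N(v\pm w)^2\le1+A(1-\tau)^2\le A(2-\tau)$. Now \eqref{dual} with $a=v+w$ and $b=v-w$ gives $8\le4A^2(2-\tau)$, and so $\tau\le2-2(1-\eps)^2\le4\eps$. Since this holds for every $i$,
$$
1\le N(e_n)\le(4\eps)^{n-1}N(e_1)\le(4\eps)^{n-1}L.
$$

(b) Suppose that the norm is uniformly smooth. Then there is a function $\alpha(t)=o(t)$, $t\to0$, such that
$$
\|u+v\|_{N^{1,p}}^p+\|u-v\|_{N^{1,p}}^p\le(2+\alpha(t))\|u\|_{N^{1,p}}^p
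\quad\text{if }\|v\|_{N^{1,p}}\le t\|u\|_{N^{1,p}}.
$$
Let $u$, $v$, and $\chi\ge0$ be Lipschitz, and put $\pi_k(s):=\dist(s,k^{-1}\mathbb Z)$. The functions $\chi\pi_k(u)$ and $\chi\pi_k(v)$ are $O(1/k)$. Their gradients are a.e.\ $\pm\chi\nabla u+O(1/k)$ and $\pm\chi\nabla v+O(1/k)$. Apply the last inequality to them and let $k\to\infty$. The signs do not affect the sum on the left, so Lemma~\ref{grad} gives
$$
\int\chi^p(g_{u+v}^p+g_{u-v}^p)\le(2+\alpha(t))\int\chi^pg_u^p
\quad\text{if }\int\chi^pg_v^p<t^p\int\chi^pg_u^p.
$$
By approximation, $\chi$ may be the characteristic function of a ball. Take $u,v$ as in (a), and apply the Lebesgue differentiation theorem. For a.e.\ $x$ we obtain
$$
N_x^*(\xi+\xi')^p+N_x^*(\xi-\xi')^p\le(2+\alpha(t))N_x^*(\xi)^p
\quad\text{if }N_x^*(\xi')<tN_x^*(\xi).
$$
This property passes to the limit norm $N$ given by Proposition~\ref{flat}. So $N^*$ is differentiable away from the origin, and hence $N$ is strictly convex. This contradicts \eqref{flateq}.
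\end{proof}

\end{document}
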